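# Pocket Corrections and the Complete Asymptotics of the Dissipation Rate in a 2D Model of Concentrated Suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous dissipation rate of a two-dimensional suspension of free rigid disks separated by narrow gaps. Berlyand, Gorb and Novikov approximated it by a discrete network with relative error $O(\delta^{1/2})$, for equal disks with all gaps between neighbors comparable to $\delta$. We have two aims: (i) to carry the approximation to all orders, for general arrays and uniformly in the number of disks, and (ii) to decide when the anomalous rate $\delta^{-5/2}$ occurs without external forces.

We add to the network one quadratic form for each pocket of fluid. The relative error becomes $O(e^{-c/\sqrt\delta})$, with constants depending only on the ratio of the radii. The pocket forms are smooth up to contact. This gives a complete expansion in powers of $\delta^{1/2}$ and an algebraic criterion for its leading order. We show that a term of order $\delta^{-2}$ can occur, so the earlier error bound is sharp for the earlier network. We also show that for unequal disks the anomalous rate can be a bulk effect.

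## 1. Introduction

In slurries, pastes and particle-laden films, most of the energy is dissipated in thin layers of fluid between nearly touching particles. This suggests replacing the Stokes equations by a finite problem on the graph of near contacts. We ask how accurate such a replacement can be made. The model consists of $N$ force-free rigid disks in a rectangle filled with a Newtonian fluid, with a linear velocity prescribed on the boundary. The quantity of interest is the overall dissipation rate $\widehat W$.

Lubrication asymptotics for regular arrays go back to Frankel and Acrivos [11] and Nunan and Keller [14]. Rigorous network approximations were first obtained for scalar problems [8, 4], and arrays with holes were treated in [5]. For 2D suspensions, the term of order $\delta^{-3/2}$, where $\delta$ is the gap width, was justified in [2]. Its degeneration to order $\delta^{-1/2}$ was studied in [6].

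The closest work is that of Berlyand, Gorb and Novikov [3]. They introduced the fluxes through the gaps as additional network variables, and found that these can produce the anomalous rate $\delta^{-5/2}$. Their main theorem states that the minimum $\mathcal I_{\rm BGN}$ of their network satisfies
$$|\widehat W-\mathcal I_{\rm BGN}|/\mathcal I_{\rm BGN}=O(\delta^{1/2}).\tag{1.1}$$
The disks there are equal, and every gap between Voronoi neighbors is comparable to $\delta$. The constant comes from a compactness argument for a fixed number of disks. The authors ask whether their one-disk example of anomalous blow up extends to many free disks, and they expect the effect to be confined to boundary layers.

Among later results, [1] describes the singular stress between two cylinders, and [10] estimates higher derivatives of the flow in a single gap. Networks are used in [12] to homogenize scalar problems with stiff inclusions. We know of no improvement of (1.1).

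We prove the following.

- For every array, a network with one form per neck and one per pocket has relative error $Ce^{-c/\sqrt\delta}$. Here $\delta$ is only an upper bound for the gaps in the necks, and $C,c$ do not depend on $N$ (Theorem 2.1).
- The pocket forms are smooth up to contact (Theorem 2.2). For any limiting packing whose gaps open linearly in $\delta$,
$$\widehat W\sim a_{-5}\delta^{-5/2}+a_{-4}\delta^{-2}+a_{-3}\delta^{-3/2}+a_{-2}\delta^{-1}+\cdots\tag{1.2}$$
to all orders, without logarithms. Three linear systems determine the leading exponent (Theorem 2.3).
- For triangulated arrays, truncation of the network gives relative error $C_k\delta^{k+3/2}$ for any $k$, uniformly in $N$ (Theorem 2.4).

The pockets cannot be left out. We give an example in the setting of [3] with $a_{-4}<0$, in which the network of [3] misses a singular term. We also show that the expectation about boundary layers is correct for equal disks and fails for unequal ones.

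The proof has two steps. First we subtract from the flow a lubrication approximation of high order. Such hierarchies are classical, and a rigorous version for the Stokes system appears in [10]. Then we differentiate the energy of the remainder with respect to the geometry. Each derivative costs one power of the local gap width, and weighted estimates of Agmon type show that the remainder can absorb this loss. The exponential bound is an instance of Saint-Venant's principle (see [13]). Subtracting pair interactions from a many-body interaction, as we do in defining the pocket forms, is familiar from Stokesian dynamics [9].

Section 2 contains the formulation and the main results, and Section 3 the examples. In Section 4 we construct the trial function and state three technical lemmas. The theorems are deduced in Section 5, and the lemmas are proved in Section 6. Section 7 gives conclusions. The Appendix determines the sign of $a_{-4}$ in the example.

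## 2. Formulation of the Problem and Main Results

### 2.1. Mathematical formulation

An *array* consists of a rectangle $\Omega$ with sides parallel to the axes, and $N\ge1$ disks $B^i$ whose closures are disjoint and lie in $\Omega$. The fluid occupies $\Omega_F=\Omega\setminus\bigcup\overline{B^i}$. We choose units so that the viscosity is $\mu=2$ and the radii lie in $[1,\Lambda]$. For a trace-free matrix $A$, let
$$\widehat W=\min\ \mu\int_\Omega D(\boldsymbol u):D(\boldsymbol u),$$
where $D(\boldsymbol u)$ is the rate of strain. The minimum is over divergence-free $\boldsymbol u\in H^1(\Omega)$ that are rigid on each disk and equal $A\boldsymbol x$ on $\partial\Omega$.

Write $\boldsymbol u=(\psi_y,-\psi_x)$. The dissipation in a set $U$ becomes
$$E_U(\psi)=\int_U(\psi_{xx}-\psi_{yy})^2+4\psi_{xy}^2 .$$
We write $E=E_{\Omega_F}$. The corresponding bilinear form satisfies
$$E_U(\psi,w)=\int_U\nabla^2\psi:\nabla^2w=\int_U\Delta\psi\,\Delta w\qquad\text{for } w\in H^2_0(U).\tag{2.1}$$

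Rigid motions have stream functions in $\mathcal R=\operatorname{span}\{1,x,y,x^2+y^2\}$. The boundary velocity has stream function $\psi_0=A_{11}xy+\frac12A_{12}y^2-\frac12A_{21}x^2$, with dissipation density $\sigma^2=4A_{11}^2+(A_{12}+A_{21})^2$. Our arguments apply equally to any polynomial $\psi_0$ of degree two.

For $q=(q_i)\in\mathcal R^N$ put
$$\mathcal W(q)=\min\{E_\Omega(\psi):\ \psi-\psi_0\in H_0^2(\Omega),\ \psi=q_i\text{ on }B^i\}.$$
Then $\widehat W=\min_q\mathcal W(q)$. This is the iterated minimization of [3], with the fluxes encoded in the constant terms of the $q_i$.

Let $\mathcal W_*(q)$ be the same minimum with each disk replaced by the concentric disk of half its radius. This problem has no narrow gaps, and $\mathcal W_*\le\mathcal W$. We use $\mathcal W_*$ to measure errors.

### 2.2. Necks, pockets and discretization

The disks and the sides of $\Omega$ are called *bodies*. Each body carries a polynomial $g$, which is $q_i$ for $B^i$ and $\psi_0$ for a side. A *pair* consists of two bodies, at least one of them a disk. The distance $\delta_e$ between the bodies of a pair $e$ is its *gap*.

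Fix $r=10^{-2}$ and $\eta=10^{-5}$. Let $\mathcal E$ be any set of pairs with $\delta_e\le\eta$. We call its elements *edges*.

For an edge we use coordinates centered at the midpoint of the shortest segment between the bodies. The $y$-axis runs along this segment, and the lower body is a disk. The two boundaries are
$$y=h_\pm(x)=\pm\Big(\frac{\delta_e}2+\frac{\kappa_\pm x^2}{1+\sqrt{1-\kappa_\pm^2x^2}}\Big),$$
with curvatures $\kappa_-\in[1/\Lambda,1]$ and $\kappa_+\in[0,1]$. Put
$$h=h_+-h_-\asymp\delta_e+x^2,\qquad s=(y-h_-)/h.$$
The *neck* is $\Pi_e=\{|x|<r,\ 0<s<1\}$.

Three disjoint disks of radius at least $1$ cannot all meet a ball of radius less than $2/\sqrt3-1$, and a neck on a side stays away from the corners. Hence the squares $\{|x|,|y|<3r\}$ of different edges are disjoint and meet no third body.

A *pocket* $P$ is a component of $\Omega_F\setminus\bigcup\overline{\Pi_e}$. Let $P^+$ be the domain formed by $P$ and its adjacent necks. By *Cauchy data* we mean the value and the gradient. Let $\phi_e^0$ be the function, cubic in $y$, with the Cauchy data of $g_\pm$ on $y=h_\pm$.

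For $U=\Pi_e$ or $P^+$, let $\mathcal W_U(q)$ be the minimum of $E_U$ under the following boundary conditions. On each body we impose the Cauchy data of its polynomial. On those lateral sides of necks that lie in $\partial U$ we impose the Cauchy data of $\phi^0_e$. The network is defined by
$$Q_e=\mathcal W_{\Pi_e},\qquad H_P=\mathcal W_{P^+}-\sum_{\Pi_e\subset P^+}Q_e,$$
$$Q=\sum_eQ_e+\sum_PH_P,\qquad \mathcal I=\inf_qQ(q).\tag{2.2}$$
Each term involves only the bodies adjacent to one neck or one pocket.

**Theorem 2.1 (Exponential accuracy).** *There are $C,c,\delta_0>0$, depending only on $\Lambda$, such that for every array and every $\mathcal E$ with $\delta=\max_{e\in\mathcal E}\delta_e\le\delta_0$,*
$$|\widehat W-\mathcal I|\le Ce^{-c/\sqrt\delta}\,\widehat W.$$

### 2.3. Coefficients of the network. Microflows

Subtracting $g_-\in\mathcal R$ does not change the dissipation. So $Q_e$ is a quadratic form in the coefficients of
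$$J_e=g_+-g_-=\beta+\alpha x+\tau y+\gamma x^2+\nu_1xy+\nu_2y^2 .$$
We write $|J_e|$ for the Euclidean norm of these coefficients. The numbers $\beta,\alpha,\tau,\gamma$ describe the Poiseuille, squeeze, shear and rotation microflows. The numbers $\nu_1$ and $\nu_2-\gamma$ vanish between two disks and are $O(\sigma)$ at a side.

Give $x^iy^j$ the *weight* $i/2+j$. Put $\ell^2=2\delta_e/(\kappa_++\kappa_-)$, $\tilde\gamma=\gamma+\frac14(\kappa_+-\kappa_-)\tau$, and
$$L_e=\frac{3\pi\ell}{2\delta_e^3}\big(3\beta^2+\ell^2\alpha^2+2\ell^2\beta\tilde\gamma+3\ell^4\tilde\gamma^2\big)+\frac{\pi\ell}{\delta_e}\tau^2 .\tag{2.3}$$
Then
$$L_e\asymp\delta_e^{-5/2}\beta^2+\delta_e^{-3/2}\alpha^2+\delta_e^{-1/2}(\tau^2+\gamma^2).\tag{2.4}$$

**Theorem 2.2 (Smoothness up to contact).**

*(a) The entry of $Q_e$ for two monomials of weights $n,n'$ vanishes unless $n+n'$ is an integer. In that case it equals*
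$$\delta_e^{\,n+n'-5/2}\,S+T,\tag{2.5}$$
*where $S,T$ are $C^\infty$ functions of $(\delta_e,\kappa_+,\kappa_-)$ up to $\delta_e=0$. For $n,n'\le1$ the leading terms are the entries of $L_e$.*

*(b) Let all gaps outside $\mathcal E$ be at least $d$. Let the centers, radii and sides depend smoothly on $t$, with derivatives of orders $1,\dots,k$ bounded by $1$. Then, for fixed $q$ and $k\geq 0$,*
$$\sum_P|\partial_t^kH_P|+\Big|\partial_t^k\Big(\mathcal W-\sum_eQ_e\Big)\Big|\le C(\Lambda,d,k)\,\mathcal W_*(q).$$

The following consequence is used repeatedly.

**Proposition 2.1.** *Let all gaps outside $\mathcal E$ be at least $d$. Then, with constants depending only on $\Lambda$ and $d$,*
$$\Big|\mathcal W-\sum_eL_e\Big|\le C\Big(\mathcal W_*+\sum_e\delta_e^{1/2}L_e\Big),\qquad \mathcal W\asymp\mathcal W_*+\sum_eL_e .\tag{2.6}$$

**Theorem 2.3 (Complete expansion and rate of blow up).** *Let the centers, radii and sides be $C^\infty$ functions of $\delta\in[0,\delta_1]$ that form an array for $\delta>0$. Let $\mathcal E$ consist of the pairs that touch at $\delta=0$, and let their gaps vanish to order at most $p$. Then $\delta^{5p/2}\widehat W$ is a $C^\infty$ function of $\sqrt\delta$ up to $\delta=0$.*

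*Suppose $p=1$, so that (1.2) holds. Consider the following linear systems for $q$, imposed on all edges of the packing at $\delta=0$:*
$$(S_1)\ \ \beta=0;\qquad(S_2)\ \ \beta=\alpha=0;\qquad(S_3)\ \ \beta=\alpha=\tau=\gamma=0.$$
*Then $\widehat W\asymp\delta^{-5/2}$, $\delta^{-3/2}$ or $\delta^{-1/2}$ according as the first unsolvable system is $(S_1)$, $(S_2)$ or $(S_3)$. If all three are solvable, $\widehat W$ is bounded.*

The coefficients in (1.2) depend on the whole packing. For truncated networks with errors independent of $N$, we use a condition that allows holes and puts no lower bound on the gaps of the edges.

**Definition 2.1.** An array with edge set $\mathcal E$ is *$M$-close-packed* if:

1. all gaps outside $\mathcal E$ are at least $1/M$;
2. each point of $\Omega$ is within $M$ of a disk, and each point of a side is within $M$ of a neck on that side;
3. two disks at distance $l$ are joined by a chain of at most $M(1+l)$ edges between disks.

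A pocket is *triangular* if it is bounded by three bodies, any two of which form an edge or a corner of $\Omega$. For given radii, such a pocket is determined up to congruence by its gaps.

**Theorem 2.4 (Truncated networks).** *Let the array be $M$-close-packed, with $\delta=\max_e\delta_e$ sufficiently small. The threshold for $\delta$ and the constants below depend only on $\Lambda$, $M$ and $k$.*

*(a) The number $\mathcal I_L=\min_q\sum_eL_e$ satisfies $|\widehat W-\mathcal I_L|\le C\delta^{1/2}\widehat W$.*

*(b) Suppose all pockets are triangular. Write each $H_P$ in the coordinates of one of its edges. Expand all $Q_e$ and $H_P$ in powers of the gaps, and discard the terms of order $k+1$ and higher. The minimum $\mathcal I_k$ of the resulting network satisfies*
$$|\widehat W-\mathcal I_k|\le C\delta^{k+3/2}\,\widehat W .$$

In particular, if $N$ is fixed and the gaps of all edges are comparable to $\delta$, then $\widehat W=\mathcal I_1+O(1)$. So $\mathcal I_1$ contains every singular term.

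## 3. Anomalous Blow Up of Free Suspensions, Examples and Open Problems

The examples use the shear data $\psi_0=y^2/2$.

### 3.1. A singular term of order $\delta^{-2}$

**Proposition 3.1.** *Place one unit disk at the center of the rectangle $|x|<1+d_1\delta$, $|y|<1+d_2\delta$, where $d_1\ne d_2$ are positive. Then*
$$\widehat W=a_{-5}\delta^{-5/2}+a_{-4}\delta^{-2}+O(\delta^{-3/2}),\qquad a_{-5}>0>a_{-4}.$$

*Proof.* By symmetry the minimizer has the form $q=b+Vq^0/(2\delta)$, where $q^0=x^2+y^2-1$.

By Theorem 2.2, $\mathcal W$ is the sum of the $S$-terms of the four necks and of a quadratic form in $(q,\psi_0)$ that is smooth in $\delta$. Let $H$ be the value of the latter form at $\delta=0$ on the data $(q^0,0)$.

Put $b_1=b$ and $b_2=b-\frac12$. In a neck with gap $d_j\delta$ we have
$$\beta=-(b_j+Vd_j/2),\qquad \delta\tau=-V,\qquad \delta\tilde\gamma=-V/4,$$
up to errors $O(\delta)(1+|V|)$. So (2.3) and (2.5) give
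$$\delta^{5/2}\mathcal W=G(b,V)+\tfrac14HV^2\delta^{1/2}+O(\delta)(1+b^2+V^2),$$
$$G=2\sqrt2\,\pi\sum_{j=1,2}d_j^{-5/2}\big(\tfrac92b_j^2+6d_jb_jV+4d_j^2V^2\big).$$
Each summand is positive definite in $(b_j,V)$, and $b_1\neq b_2$. Hence $G$ has a positive nondegenerate minimum $a_{-5}$, attained at a point $(b_*,V_*)$.

If $V_*=0$, stationarity gives $\sum d_j^{-5/2}b_j=\sum d_j^{-3/2}b_j=0$. Since $d_1\neq d_2$, this forces $b_1=b_2=0$, which is impossible. Therefore $a_{-4}=HV_*^2/4$ has the sign of $H$. The Appendix shows that $H<0$. ∎

In this example the network of [3] has constraints polynomial in $\delta$, and its coefficients contain only odd powers of $\delta^{1/2}$. Its minimum therefore has no term $\delta^{-2}$, and the exponent in (1.1) cannot be improved. This is consistent with the absolute error bound of [3], which contains the squared angular velocity: here the disk spins at a rate of order $1/\delta$.

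### 3.2. Equal disks

**Proposition 3.2.** *If all radii equal $1$ and all gaps are at least $\delta\in(0,1)$, then*
$$\widehat W\le C\sigma^2\big(|\Omega|\,\delta^{-3/2}+|\partial\Omega|\,\delta^{-5/2}\big),$$
*where $C$ is an absolute constant.*

*Proof.* Subtract a rigid rotation so that $|\nabla^2\psi_0|\le C\sigma$. Let $q_i$ be the affine Taylor polynomial of $\psi_0$ at the center of $B^i$. Cutting off $q_i-\psi_0$ inside $B^i$ shows that $\mathcal W_*\le C\sigma^2|\Omega|$. Also $|J_e|\le C\sigma$.

Between two disks $\beta=0$, because the midpoint of the gap is the midpoint of the centers. Now apply (2.6), with all pairs of gap at most $\eta$ as edges. ∎

So for equal disks the anomalous contribution is at most proportional to the perimeter. It nevertheless occurs for arbitrarily large $N$, as we now show.

Consider disks centered on a square lattice, with checkerboard signs $\epsilon_i=\pm1$. Given $\rho_i>0$, take the four points at distance $\rho_i$ from the $i$th center in the coordinate directions. Let $\Gamma_i(g)$ be the sum of the values of $g$ at the two horizontal points, minus the sum at the two vertical ones. Then $\Gamma_i$ vanishes on $\mathcal R$, and $\Gamma_i(\psi_0)=-\rho_i^2$. Thus, for every $q$,
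$$\sum_i\epsilon_i\Gamma_i(q_i-\psi_0)=\sum_i\epsilon_i\rho_i^2 .\tag{3.1}$$

**Example 3.1.** Take the $n\times n$ square packing of unit disks in a square of side $2n$, with $n$ odd. Dilate the centers and the container by $1+\delta$. At $\delta=0$, with $\rho_i=1$, the left side of (3.1) is a sum of terms $\pm\beta_e$, and the right side is $\pm1$. So $(S_1)$ is unsolvable and $\widehat W\asymp\delta^{-5/2}$, with constants depending on $n$.

### 3.3. Unequal disks: anomalous blow up in the bulk

**Proposition 3.3.** *Let $n$ be even, $\delta\le\eta$ and $\Omega=(0,(n+1)(3+\delta))^2$. At the points $(3+\delta)(j,k)$, $1\le j,k\le n$, place disks of radius $2$ for $j+k$ even and of radius $1$ for $j+k$ odd. If $n\ge\delta^{-5/2}$, then*
$$\widehat W\asymp|\Omega|\,\delta^{-5/2},$$
*with absolute constants.*

*Proof.* The upper bound follows from (2.6) with the Taylor polynomials used above.

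For the lower bound, apply (3.1) to the minimizer, with $\rho_i$ equal to the radius plus $\delta/2$ and $\epsilon_i=1$ on the large disks. The right side is at least $\frac32n^2$. The left side consists of the terms $\pm\beta_e$ and of $4n$ values of $q_i-\psi_0$ for disks next to $\partial\Omega$. By Lemma 4.1 below, the squares of these values sum to at most $C\mathcal W_*$. The Cauchy–Schwarz inequality, (2.4) and (2.6) give
$$n^2\le Cn(\delta^{5/2}\widehat W)^{1/2}+C(n\widehat W)^{1/2}.$$
Hence $\widehat W\ge c\min(n^2\delta^{-5/2},n^3)$. ∎

The mechanism is geometric. When the lattice of centers is sheared, the sectors that the large and small disks cut from a cell change area by different amounts. Alternate pockets must then exchange fluid through the necks.

We do not know the best constant $c$ in Theorem 2.1, or whether the dependence on $\Lambda$ can be removed. We make no claim that the series (1.2) converges.

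## 4. The Neck and Pocket Problems

In this section all gaps outside $\mathcal E$ are at least $d$. Constants depend only on $\Lambda$, $d$ and the orders of approximation and differentiation.

Let $\psi_*$ be the minimizer for $\mathcal W_*(q)$, extended by $\psi_0$ outside $\Omega$. Put $v_*=\psi_*-\psi_0$ and
$$m(z)=\sigma+\|\nabla^2v_*\|_{L^2(B(z,10\Lambda))}.$$

**Lemma 4.1.** *If a body with polynomial $g$ meets $B(z,2)$, then $\|\psi_*-g\|_{H^2(B(z,10\Lambda))}\le Cm(z)$. For points $z_i\in\Omega$ with boundedly many in each unit ball,*
$$\int_\Omega m^2+\sum_im(z_i)^2+\sum_e|J_e|^2\le C\mathcal W_*.$$

*Proof.* The function $\psi_*-g=v_*-(g-\psi_0)$ vanishes on a ball of radius $\frac12$ inside $B(z,10\Lambda)$. On that ball the constant matrix $\nabla^2(g-\psi_0)$ equals $\nabla^2v_*$, so it is $O(m(z))$. Poincaré's inequality gives the first claim. In particular $|J_e|\le Cm(z)$ for $z$ near $\Pi_e$.

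By (2.1), $\mathcal W_*=\sigma^2|\Omega|+\int|\nabla^2v_*|^2$. The second claim follows by bounded overlap. ∎

In each neck define the lubrication corrections recursively by
$$\partial_y^4\phi_e^{j+1}=-(2\partial_x^2\partial_y^2+\partial_x^4)\phi_e^j,\qquad\phi_e^{j+1}=\partial_y\phi_e^{j+1}=0\ \text{ on }y=h_\pm .$$
Fix $K\ge0$ and an even cutoff $\zeta(x)$, equal to $1$ for $|x|\le r/2$ and supported in $|x|<r$. Put
$$\phi_e=\phi_e^0+\zeta\,(\phi_e^1+\dots+\phi_e^K).$$

**Lemma 4.2.**

*(a) The derivatives of order $j$ of $\Delta^2\phi_e$ with respect to $(\delta_e,\kappa_\pm)$, at fixed $x,s,J_e$, are bounded by $C|J_e|h^{K-3-j}$.*

*(b) Theorem 2.2(a) holds with $E_{\Pi_e}(\phi_e)$ in place of $Q_e$. At $\delta_e=0$, the term $T$ is the Hadamard finite part of the corresponding integral.*

We glue these functions by a smooth partition of unity near $\overline{\Omega_F}$, with bounded derivatives. For a small $\varepsilon=\varepsilon(\Lambda,d)$ it can be chosen as follows.

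- For each edge, $\chi_e$ equals $1$ on $\{|x|,|y|\le3r/2\}$ and is supported in $\{|x|,|y|<2r\}$.
- For each component of $\partial\Omega_F$, with polynomial $g$, the function $\chi_g$ is supported within $2\varepsilon$ of that component and away from the others.
- The remaining function $\chi_0$ is supported at distance at least $\varepsilon$ from $\partial\Omega_F$.

The trial function is
$$\Phi=\chi_0\psi_*+\sum_g\chi_g\,g+\sum_e\chi_e\phi_e .\tag{4.1}$$
It has the required Cauchy data on $\partial U$ for each of $U=\Pi_e$, $P^+$ and $\Omega_F$.

Let $w_U\in H^2_0(U)$ solve $\Delta^2w_U=\Delta^2\Phi$, and put $D_U=E_U(w_U)$. The minimum on $U$ is attained at $\Phi-w_U$ and equals $E_U(\Phi)-D_U$. Therefore
$$\begin{aligned}Q_e&=E_{\Pi_e}(\phi_e)-D_{\Pi_e},\\ H_P&=E_P(\Phi)-D_{P^+}+\sum_{\Pi_e\subset P^+}D_{\Pi_e},\\ \mathcal W-\sum_eQ_e&=\sum_PE_P(\Phi)-D_{\Omega_F}+\sum_eD_{\Pi_e}.\end{aligned}\tag{4.2}$$

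Suppose the array moves as in Theorem 2.2(b). To differentiate at a given time, say $t=0$, we freeze $\psi_*$ and the partition of unity at that time. Then (4.2) remains valid for $t$ near $0$.

**Lemma 4.3.** *If $K\ge k+1$, then at $t=0$*
$$|\partial_t^kE_P(\Phi)|\le C\int_Pm^2,\qquad|\partial_t^kD_U|\le C\int_Um^2 .$$
*The derivatives of $D_{\Pi_e}$ of order at most $k$ in $(\delta_e,\kappa_\pm)$ are bounded by $C|J_e|^2$.*

**Lemma 4.4.** *Let $w\in H^2(\Pi_e)$ be biharmonic, with zero Cauchy data on $y=h_\pm$. Let $\chi(x)$ vanish for $|x|\ge\delta_e$ and satisfy $|\chi^{(j)}|\le C\delta_e^{-j}$ for $j\le2$. Then*
$$E_{\Pi_e}(\chi w)\le Ce^{-c/\sqrt{\delta_e}}\int_{\Pi_e}|\nabla^2w|^2 .$$
*If $w$ also has zero Cauchy data on $x=-r$, it suffices that $\chi$ vanish for $x\ge\delta_e$.*

Lemmas 4.2–4.4 are proved in Section 6.

## 5. Discrete Network

**Proof of Theorem 2.1.** Construct $\Phi$ with $K=1$, using all pairs of gap at most $\eta$ as edges. We may then take $d=\eta$. Lemmas 4.1 and 4.3 give $E(\Phi)-\mathcal W\le C\mathcal W_*$ with $C=C(\Lambda)$.

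Now return to the given $\mathcal E$. In each of its necks, replace $\Phi$ by the minimizer that defines $Q_e$. This does not increase $E(\Phi)$.

Let $w$ and $w_P$ be the $E$-orthogonal projections of the new $\Phi$ onto $H^2_0(\Omega_F)$ and $H_0^2(P^+)$. They are biharmonic in the necks, and
$$\mathcal W=E(\Phi)-E(w),\qquad Q=E(\Phi)-\sum_PE(w_P).$$
The function $w_P$ is also the projection of $w$, and each point lies in at most two sets $P^+$. So $\sum_PE(w_P)\le2E(w)\le C\mathcal W_*$.

Cut every neck that joins two different pockets along $x=0$. This divides $\Omega_F$ into disjoint domains $U_P\subset P^+$. Let $z_P$ be the projection of $\Phi$ onto $H_0^2(U_P)$. Then $z_P$ is the projection of $w_P$ onto this space, and $\sum z_P$ is the projection of $w$ onto the orthogonal sum of these spaces.

To bound the distances to these spaces, cut off $w$ near the cuts, and cut off $w_P$ near and beyond them. With $\theta=Ce^{-c/\sqrt\delta}$, the two cases of Lemma 4.4 give
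$$0\le E(w)-\sum_PE(z_P)\le\theta E(w),\qquad0\le E(w_P)-E(z_P)\le\theta E(w_P).$$
Hence $|\mathcal W-Q|\le C\theta\,\mathcal W_*\le C\theta\,\mathcal W$ for every $q$. Choose $\delta_0$ so that $C\theta<1$, and minimize over $q$. ∎

**Proof of Theorem 2.2.** Part (b) follows from (4.2) and Lemmas 4.1 and 4.3.

For (a), Lemmas 4.2 and 4.3 give, for each $k$, a representation (2.5) with $S_k\in C^\infty$ and $T_k\in C^k$. The powers $\delta_e^{j}$ with $j<k$ and $j\notin\mathbb Z$ can only come from $S_k$. So each Taylor coefficient of $S_k$ at $\delta_e=0$ is independent of $k$ for large $k$. By Borel's lemma there is a smooth $S$ with these coefficients. The corresponding $T$ is $C^k$ for every $k$. ∎

**Proof of Proposition 2.1.** By (2.4) and (2.5), the part of $Q_e$ involving only $\beta,\alpha,\tau,\gamma$ differs from $L_e$ by $O(\delta_eL_e+|J_e|^2)$. The only other unbounded entries contribute at most
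$$C\delta_e^{-1/2}(|\alpha\nu_1|+|\beta\nu_2|)\le C\delta_e^{-1}(\alpha^2+\beta^2)+C|J_e|^2 .$$
Thus $|Q_e-L_e|\le C(\delta_e^{1/2}L_e+|J_e|^2)$. Lemma 4.1 and Theorem 2.2(b) with $k=0$ give the first estimate in (2.6).

For each edge, either $C\delta_e^{1/2}\le\frac12$ or $L_e\le C'|J_e|^2$. Together with $\mathcal W_*\le\mathcal W$, this gives the second estimate. ∎

**Proof of Theorem 2.3.** For fixed $q$, $\mathcal W_*(q)$ stays bounded as $\delta\to0$. By Theorem 2.2(b), after rescaling the parameter, each derivative of $\mathcal W-\sum Q_e$ is bounded. So this function is smooth up to $\delta=0$.

By Theorem 2.2(a), each coefficient of the quadratic polynomial $\mathcal W(q)$ is then a power of $\sqrt\delta$ times a smooth function of $\sqrt\delta$. The quadratic part of $\mathcal W$ is at least $c|q|^2$, by (2.1) and Poincaré's inequality. Its determinant is bounded below, and so it is a power of $\sqrt\delta$ times a nonvanishing smooth function of $\sqrt\delta$.

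By Cramer's rule, $\widehat W$ is a power of $\sqrt\delta$ times a smooth function of $\sqrt\delta$. Since $\widehat W=O(\delta^{-5p/2})$ by (2.6), the first claim follows.

Now let $p=1$, and mark the coefficients of $J_e$ at $\delta=0$ by a superscript $0$. The local frames move by $O(\delta)$, so each coefficient changes by $O(\delta|J_e|)$. By (2.4) and (2.6), $|J_e|\le C(\delta^{1/4}\mathcal W^{1/2}+\sigma)$. Therefore, for every $q$,
$$|\beta^0|\le C(\delta^{5/4}\mathcal W^{1/2}+\delta),\qquad|\alpha^0|\le C(\delta^{3/4}\mathcal W^{1/2}+\delta),$$
$$|\tau^0|+|\gamma^0|\le C(\delta^{1/4}\mathcal W^{1/2}+\delta).$$
The residual of an unsolvable linear system is bounded away from zero. This proves the three lower bounds.

For the upper bounds, insert a fixed solution into (2.6). A solution of $(S_1)$ has $\beta=O(\delta)$, which gives $O(\delta^{-3/2})$. A solution of $(S_2)$ also has $\alpha=O(\delta)$, which gives $O(\delta^{-1/2})$. For a solution of $(S_3)$, the polynomial $J_e$ vanishes to second order at the contact point. Then $\beta=O(\delta^2)$ and $\alpha,\tau,\gamma=O(\delta)$, which gives $O(1)$. ∎

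**Proof of Theorem 2.4.** Put $\Sigma^2=\sum_e(\beta^2+\alpha^2+\tau^2+\gamma^2)$. We first prove a Korn-type inequality that is uniform in $N$:
$$\mathcal W_*\le C\Sigma^2\le C\delta^{1/2}\sum_eL_e .\tag{5.1}$$
The second inequality follows from (2.4).

By Definition 2.1, the polynomials of two bodies at bounded distance differ by a sum of boundedly many nearby $\pm J_e$. Glue the polynomials by a partition of unity at unit scale, keeping $q_i$ on the half-size disks and $\psi_0$ near $\partial\Omega$. This gives
$$\mathcal W_*\le C\sum_e|J_e|^2+C\sigma^2|\Omega|\le C\Sigma^2+C\sigma^2|\Omega|.$$

To estimate $\sigma$, divide $\Omega$ into rectangular cells with sides between $1$ and $2$. On each cell let $\tilde{\boldsymbol u}$ be the rigid velocity of a nearby disk. The divergence theorem on the cells expresses $|\Omega|(A+A^T)$ through the jumps of $\tilde{\boldsymbol u}$ and the values of $A\boldsymbol x-\tilde{\boldsymbol u}$ on $\partial\Omega$. The diagonal entries involve only the normal component of these boundary values.

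All differences between velocities of disks contribute at most $C|\Omega|^{1/2}\Sigma$, by the Cauchy–Schwarz inequality. At a side, the relative velocity for a nearby edge has, up to sign, the normal component $\alpha+2\gamma x+\nu_1\delta_e/2$ and the tangential component $\tau+\nu_1x+\nu_2\delta_e$. Here $|\nu_1|=|A_{11}|$. Since $|\partial\Omega|\le2|\Omega|$,
$$|A_{11}|\le C|\Omega|^{-1/2}\Sigma+C\delta\sigma,\qquad|A_{12}+A_{21}|\le C|\Omega|^{-1/2}\Sigma+C|A_{11}|+C\delta\sigma .$$
For small $\delta$ this yields $\sigma^2|\Omega|\le C\Sigma^2$, and (5.1) follows. Part (a) follows from (5.1) and (2.6).

For (b), fix a triangular pocket. Regard its disks alone as an array in a rectangle of bounded size, keeping the sides that bound the pocket. If there are none, use the polynomial of one of the disks as boundary data. For this array, $\mathcal W_*\le C\sum_{\Pi_e\subset P^+}|J_e|^2$.

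The centers and sides depend smoothly on the gaps, with uniform bounds. By Theorem 2.2(b), $H_P$ is smooth in the gaps up to zero, and its Taylor remainder is at most $C\delta^{k+1}\sum_{\Pi_e\subset P^+}|J_e|^2$. By (2.5), the remainder for $Q_e$ is at most $C\delta^{k+1}|J_e|^2$.

By Lemma 4.1, (5.1) and (2.6), the sum of the remainders is at most $C\delta^{k+1}\mathcal W_*\le C\delta^{k+3/2}\mathcal W$. Add the bound for $|\mathcal W-Q|$ from the proof of Theorem 2.1, and minimize over $q$. ∎

## 6. Proofs of Lemmas 4.2, 4.3 and 4.4

### 6.1. Proof of Lemma 4.2

We drop the index $e$ and subtract $g_-$.

**A class of functions.** Let $\mathcal S^n$ consist of the finite sums of terms
$$f(x,\delta,\kappa_\pm)\,x^a\delta^bh^{-l}s^i,\qquad a/2+b-l\ge n,$$
where $f$ is smooth, $a,b,i$ are nonnegative integers and $l\in\mathbb Z$. Its elements are $O(h^n)$.

We have $\partial_y=h^{-1}\partial_s$ and $\partial_x|_y=\partial_x|_s-h^{-1}(h_-'+sh')\partial_s$. The functions $h_\pm'$ are divisible by $x$. So $\partial_x$ lowers $n$ by at most $\frac12$. The operator $\partial_y$ and each parameter derivative at fixed $(x,s)$ lower $n$ by at most $1$. The inverse of $\partial_y^4$ with zero Cauchy data raises $n$ by $4$.

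With $j_0=J(x,h_+)$ and $j_1=J_y(x,h_+)$,
$$\phi^0=j_0(3s^2-2s^3)+hj_1(s^3-s^2).$$
If $J$ is a monomial of weight $n$, then $\phi^0\in\mathcal S^n$, and by induction $\phi^j\in\mathcal S^{n+j}$. For $|x|<r/2$,
$$\Delta^2\phi=(2\partial_x^2\partial_y^2+\partial_x^4)\phi^K\in\mathcal S^{K-3}.$$
For $|x|\ge r/2$ we have $h\asymp1$. This proves (a).

**Structure of the integrals.** Reflection in $x$ shows that the entries with $n+n'\notin\mathbb Z$ vanish. Every other entry is the integral, with respect to $dx\,ds$, of an element of $\mathcal S^{n+n'-3}$.

Integrate in $s$ and substitute $\xi=\operatorname{sgn}(x)\sqrt{h-\delta}$. This is a smooth odd change of variable, independent of $\delta$. Odd terms drop out, and a smooth even function of $\xi$ is a smooth function of $\xi^2$. We are left with integrals
$$\delta^b\int_{-\xi_0}^{\xi_0}\frac{\xi^{2a}f(\xi^2)}{(\delta+\xi^2)^l}\,d\xi,\qquad a+b-l\ge n+n'-3,$$
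with $f$ smooth in all variables. For $l\le0$ these are smooth.

For $l\ge1$, expand $u^af(u)$ about $u=-\delta$:
$$u^af(u)=\sum_{i<l}f_i\,(\delta+u)^i+(\delta+u)^l\tilde f(u).$$
The $f_i$ and $\tilde f$ are smooth, and $f_i$ is divisible by $\delta^{a-i}$ when $i<a$. For $j\ge1$,
$$\int_{-\xi_0}^{\xi_0}\frac{d\xi}{(\delta+\xi^2)^j}=c_j\delta^{1/2-j}-2\int_{\xi_0}^\infty\frac{d\xi}{(\delta+\xi^2)^j},$$
and the last integral is smooth up to $\delta=0$. This proves (2.5).

At $\delta=0$, the smooth term in the last formula is the finite part of $\int_{-\xi_0}^{\xi_0}\xi^{-2j}d\xi$. That is, it is the constant term as $\epsilon\to0$ when $|\xi|<\epsilon$ is removed. Removing $|x|<\epsilon$ gives the same constant, because $\xi$ is odd in $x$.

**Leading terms.** Modulo $\mathcal S^{n+n'-2}$, the integrand comes from $(\phi^0_{yy})^2$, and
$$\int_{h_-}^{h_+}(\phi^0_{yy})^2dy=\frac{12(j_0-hj_1/2)^2}{h^3}+\frac{j_1^2}h .$$
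For weights at most $1$, substitute $x=\ell u$ and use dominated convergence. The leading terms are those of
$$\ell\int_{\mathbb R}\Big(\frac{12(\beta+\alpha\ell u+\tilde\gamma\ell^2u^2)^2}{\delta^3(1+u^2)^3}+\frac{\tau^2}{\delta(1+u^2)}\Big)du .$$
The integrals of $1,u^2,u^4$ against $(1+u^2)^{-3}$ are $3\pi/8$, $\pi/8$, $3\pi/8$. So this expression equals $L_e$. ∎

### 6.2. Proof of Lemma 4.3

**Weighted norms.** Put $\rho=h$ in the necks and $\rho=1$ elsewhere. Let $\mathcal C$ be the union of the supports of the $\chi_e$ and $\chi_g$. For $v\in H_0^2(U)$ and $n\in\mathbb Z$, put
$$\|v\|_n=\|\rho^{-n}\nabla^2v\|_{L^2},\qquad[v]=|\nabla^2v|+1_{\mathcal C}\,(\rho^{-1}|\nabla v|+\rho^{-2}|v|).$$
Extend $v$ by zero. Apply Poincaré's inequality on vertical segments in the squares around the necks, and on normal segments in the rest of $\mathcal C$. This gives
$$\|\rho^{-n}[v]\|_{L^2}\le C\|v\|_n .\tag{6.1}$$

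We claim that, for $n\ge0$ and $w\in H_0^2(U)$,
$$\|w\|_n\le C_n\sup\{E_U(w,v):v\in H_0^2(U),\ \|v\|_{-n}\le1\}.\tag{6.2}$$

Take a smooth nondecreasing $\vartheta$ with $\vartheta(u)=u$ for $u\le1$ and $\vartheta(u)=2$ for $u\ge3$. For small $\lambda$, let $\omega=\vartheta(h/\lambda^2)^{-2n}$ in the necks and $\omega=2^{-2n}$ elsewhere. Its derivatives vanish unless $h\le3\lambda^2$. Since $|h'|\le C\sqrt h$,
$$|\nabla\omega|\le C_n\lambda\,\omega/h,\qquad|\nabla^2\omega|\le C_n\lambda^2\omega/h^2 .$$
In a neck, $\omega$ depends only on $x$. So (2.1) and Poincaré's inequality on vertical segments give
$$E_U(w,\omega w)\ge(1-C_n\lambda)\int\omega|\nabla^2w|^2 .$$
Fix $\lambda$ with $C_n\lambda\le\frac12$. Then $\omega\asymp\rho^{-2n}$, and $\|\omega w\|_{-n}\le C\|w\|_n$ by (6.1). This proves (6.2).

**Transport to a fixed domain.** Let $V_e$ be the velocity of a point whose coordinates $(x,s)$ for the edge $e$ stay fixed. For a disk, let $V_g$ be the velocity field of the translations and dilations that carry it along. For $\partial\Omega$, use the affine maps between the rectangles.

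The field $\sum\chi_eV_e+\sum\chi_gV_g$ has the correct normal velocity on every moving boundary. So its flow $X_t$ carries necks to necks and pockets to pockets. It preserves $(x,s)$ in the necks, and it is the identity outside $\mathcal C$. Since $|\nabla^is|\le Ch^{-i}$, at $t=0$ we have
$$|\nabla^i\partial_t^jX_t|\le C\rho^{-i}\qquad(i\le2,\ 1\le j\le k).$$
Let $a_t$ be the pullback of the form $\int\Delta v\,\Delta w$. A superscript $(j)$ will denote $\partial_t^j$ at $t=0$. The chain rule gives
$$|a^{(j)}(w,v)|\le C\int\rho^{-j}[w][v].\tag{6.3}$$

Consider a point $z\in\mathcal C$ outside the necks, and let $g$ be the polynomial of a nearby body. All space and time derivatives of $\Phi-g$ that we need are $O(m(z))$. This follows from Lemma 4.1 and interior estimates for the biharmonic function $\psi_*-g$ on the support of $\chi_0$. Outside $\mathcal C$, the function $\Phi=\psi_*$ is biharmonic and independent of $t$, and its dissipation density is $O(m^2)$. This proves the bound for $E_P(\Phi)$.

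Let $F_t$ be the pullback of the functional $v\mapsto\int v\,\Delta^2\Phi$. The time derivatives of the coefficients of $J_e$ are $O(|J_e|)$. The preceding bounds, Lemma 4.2(a) and (6.1) give, with $n=K-1$ and $M_U=\|m\|_{L^2(U)}$,
$$|F^{(j)}(v)|\le C\int_{U\cap\mathcal C}m\rho^{K-3-j}|v|\le CM_U\|v\|_{j-n}.\tag{6.4}$$

**Differentiation.** The gaps are positive, so $w=w_U\circ X_t$ depends smoothly on $t$ near $0$. It satisfies $a_t(w,v)=F_t(v)$. Hence
$$a_0(w^{(j)},v)=F^{(j)}(v)-\sum_{i<j}\binom ji a^{(j-i)}(w^{(i)},v).$$

We show by induction that $\|w^{(j)}\|_{n-j}\le CM_U$ for $j\le k\le n$. By (6.1) and (6.3),
$$|a^{(j-i)}(w^{(i)},v)|\le C\|w^{(i)}\|_{n-i}\|v\|_{j-n}.$$
Together with (6.4), this bounds $|a_0(w^{(j)},v)|$ by $CM_U\|v\|_{j-n}$. Now (6.2) completes the induction.

Finally $D_U=F_t(w)$, so
$$|\partial_t^kD_U|\le\sum_j\binom kj|F^{(k-j)}(w^{(j)})|\le CM_U\sum_j\|w^{(j)}\|_0\le CM_U^2 .$$

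For $U=\Pi_e$ the argument uses only the neck. It applies to any variation of $(\delta_e,\kappa_\pm)$, with $|J_e|$ in place of $m$. Mixed derivatives are bounded by polarization. ∎

### 6.3. Proof of Lemma 4.4

Let $G(b)$ be the integral of $|\nabla^2w|^2$ over $\Pi_e\cap\{|x|<b\}$. Test the equation with $w$ times a cutoff that equals $1$ for $|x|\le b$ and vanishes for $|x|\ge b+h(b)$. Poincaré's inequality on vertical segments gives
$$G(b)\le C\big(G(b+h(b))-G(b)\big).$$
Thus $G(b)\le\frac C{C+1}G(b+h(b))$.

For $b\le\sqrt{\delta_e}$ we have $h(b)\le3\delta_e$. Starting at $b=\delta_e$, we can therefore iterate at least $c/\sqrt{\delta_e}$ times inside the neck. So $G(\delta_e)\le Ce^{-c/\sqrt{\delta_e}}G(r)$. Poincaré's inequality also gives $E_{\Pi_e}(\chi w)\le CG(\delta_e)$.

In the second case, use the sets $\{-r<x<b\}$ and one-sided cutoffs. ∎

## 7. Conclusions

For prescribed motions and fluxes, the singular part of the dissipation comes from the necks. The rest is a smooth function of the geometry, and it is a sum over the pockets up to an exponentially small error. These statements hold uniformly in the number of disks.

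For free disks the minimizing motions can be unbounded, and the smooth part then produces singular terms of its own. A network that captures every singular term must therefore include the pockets.

The anomalous rate $\delta^{-5/2}$ occurs exactly when no motion of the limiting packing avoids permeation through the contacts. For equal disks it is a boundary effect. For unequal disks it can govern the dissipation per unit area.

## Appendix. The sign of the constant $H$

We use the geometry of Proposition 3.1, with data $q^0=x^2+y^2-1$ on the disk and $0$ on the sides.

**A variational bound.** Let $\Phi_\delta$ be given by (4.1) with $K=0$, with $0$ in place of $\psi_*$, and with one partition of unity for all small $\delta\geq0$. Here $\beta=O(\delta)$ and $\alpha=\nu_1=0$. So Theorem 2.2 and Lemma 4.2 give, with the same constant $c_*$,
$$\mathcal W(q^0)=c_*\delta^{-1/2}+H+o(1),\qquad E(\Phi_\delta)=c_*\delta^{-1/2}+\operatorname{f.p.}E(\Phi_0)+o(1),$$
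where f.p. denotes the finite part.

Let $z$ belong to $H_0^2$ of the limiting fluid domain and vanish near the four contacts. Then $\Phi_\delta+z$ is admissible, and hence $H\le\operatorname{f.p.}E(\Phi_0+z)$.

Put $X(x)=(1-x^{-2})^2$, $Y(x)=(x^2-\frac12)X(x)$, and
$$\Psi=(x^2+y^2-1)X(x)X(y)=Y(x)X(y)+X(x)Y(y).$$
On the unit circle $X(x)X(y)=1$, and $X$ has double zeros at $\pm1$. So $\Psi$ has the Cauchy data of $\Phi_0$.

In the coordinates of a neck, $\Psi/x^2$ is a smooth function of $(x^2,s)$. At $x=0$ it equals the cubic $s(1-s)^2$. Since $\Phi_0$ is the cubic Hermite interpolant of $\Psi$ in $s$, the difference $\Psi-\Phi_0$ is $x^4$ times a smooth function of $(x,s)$.

Take for $z$ this difference, cut off at $|x|\sim\epsilon$. The Hessians of these functions are uniformly bounded, and $\nabla^2\Phi_0=O(x^{-2})$ is integrable in the neck. Dominated convergence as $\epsilon\to0$ gives
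$$H\le\operatorname{f.p.}E(\Psi).$$

**The finite part.** We work in the pocket $\{0<x,y<1,\ x^2+y^2>1\}$. The cutoff $x,y>\epsilon$ may be replaced by $\epsilon<y/x<1/\epsilon$. Indeed, the two regions differ by an area $O(\epsilon^5)$, on which the density is $O(\epsilon^{-4})$.

The homogeneous part of $\Psi$ of highest degree is $x^2+y^2\in\mathcal R$. So the density is a combination of monomials $x^{-2a}y^{-2b}$ with $a+b\ge2$. In polar coordinates, the integral of such a monomial is
$$\frac1{2-2a-2b}\Big(\int_\epsilon^1(u^{-2a}+u^{-2b})\,du-\int_\epsilon^{1/\epsilon}u^{-2b}(1+u^2)^{a+b-1}du\Big).$$
The last integral contains only odd powers of $\epsilon$. The finite part is therefore $1/((1-2a)(1-2b))$.

Define $\langle x^iy^j\rangle=1/((i+1)(j+1))$ for even $i,j$, and extend linearly. For an odd Laurent polynomial $f$ of one variable, $\langle f'\rangle=f(1)$. Since $X(1)=Y(1)=0$, integration by parts gives $\langle\Psi_{xx}\Psi_{yy}\rangle=\langle\Psi_{xy}^2\rangle$. Summing over the four pockets,
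$$\operatorname{f.p.}E(\Psi)=8\big(\langle\Psi_{xx}^2\rangle+\langle\Psi_{xy}^2\rangle\big).$$

From $X=1-2x^{-2}+x^{-4}$ and $Y=x^2-\frac52+2x^{-2}-\frac12x^{-4}$ we obtain:

| $j$ | $\langle X^{(j)}X^{(j)}\rangle$ | $\langle X^{(j)}Y^{(j)}\rangle$ | $\langle Y^{(j)}Y^{(j)}\rangle$ |
|---|---|---|---|
| 0 | $384/105$ | $-1088/105$ | $1888/105$ |
| 1 | $-128/315$ | $-1472/315$ | $4192/315$ |
| 2 | $-832/231$ | $-288/231$ | $-1616/231$ |

Hence
$$\langle\Psi_{xx}^2\rangle=\frac{-1616\cdot384+2\cdot288\cdot1088-832\cdot1888}{231\cdot105}=-\frac{1564672}{24255}<-64,$$
$$\langle\Psi_{xy}^2\rangle=\frac{2(1472^2-128\cdot4192)}{315^2}=\frac{3260416}{99225}<33 .$$
It follows that $H<0$. ∎
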